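# A sharp stability condition for overset grid methods for hyperbolic systems in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider overset (Chimera) finite difference methods for symmetric hyperbolic systems with variable coefficients in $d$ space dimensions. The domain is covered by non-matching curvilinear grids of mesh size $h$ and overlap $\delta$, and the values at the edge of each grid are interpolated from its neighbours. Each grid carries central differences of order $2p$ and artificial dissipation of order $2r$. When $p\ge r$, which includes the upwind-biased schemes of every odd order, we prove that the method is stable, with growth at most $Ce^{Ct/\delta}$ and $C$ independent of $h$. Error estimates and the stability of Runge–Kutta time stepping follow. When $p<r$, which includes the usual Kreiss–Oliger dissipation, we prove that stability fails, already for the two-dimensional wave equation on two Cartesian grids with fixed overlap. Finally, we give a modified coupling, of arbitrary order, which needs no dissipation and produces no energy growth. The proofs adapt the partition of unity and commutator argument used by Graham, Spence and Zou for Helmholtz preconditioners.

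## 1 Introduction

Overset grid methods cover a complicated domain with simple overlapping grids, apply a standard difference scheme on each, and connect the grids by interpolation. They have been used for flow and wave problems since the 1980s [3, 5]. A general stability theory for hyperbolic systems in more than one space dimension has nevertheless been missing; see [8, 13, 14] for recent accounts of this problem.

We study the system
$$\partial_tu+\mathcal Lu=f,\qquad \mathcal L=\sum_{j=1}^dA_j\partial_{x_j}+B, \tag{1.1}$$
on a flat torus $\Omega$, or on a bounded domain $\Omega\subset\mathbb R^d$ with homogeneous boundary conditions. The matrices $A_j$ and $B$ are real and smooth, and the $A_j$ are symmetric. They may depend on $t$, with uniformly bounded derivatives.

The difficulty is that interpolated values act as boundary data. The energy method therefore bounds the solution on one grid by the trace, on a surface, of the solution on another. For waves travelling along that surface, the trace is not controlled by the energy. An inverse estimate loses a factor $h^{-1/2}$, and this loss recurs at every exchange between the grids.

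We avoid the trace by using an idea from the analysis of Schwarz preconditioners in [9]. There, the solution of a local impedance problem is compared with the interpolant of $\chi v$, where $v$ is a global function and $\chi$ belongs to a partition of unity. Their difference solves a dissipative local problem whose data are commutators of size $O(1/\delta)$. Absorption dominates these commutators, and a bound on the field of values results.

In our setting, artificial dissipation replaces the impedance condition, and a factor $e^{-Ct/\delta}$ supplies the absorption. The new feature is that the two functions being compared live on unrelated grids. This creates a second commutator, between the difference operators and the transfer from one grid to the other. Its size decides whether the method is stable.

### 1.1 The new results

1. **Stability for $p\ge r$ (Theorem 3.4).** We construct an inner product, uniformly equivalent to the $\ell^2$ one, in which the field of values of the overset operator lies in the half-plane $\operatorname{Re}z\ge-C/\delta$. This holds for every system (1.1), in any dimension, for any number of curvilinear grids with staircase edges, and for any local interpolation exact on polynomials of degree less than $r$. Corollaries 3.5–3.7 treat convergence, Runge–Kutta methods and quasilinear systems.

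2. **Instability for $p<r$ (Theorem 4.1).** For every such pair, the solution operator for a two-grid example is unbounded as $h\to0$. Hence the schemes considered here are stable for all systems and all admissible configurations with fixed overlap *if and only if* $p\ge r$.

3. **A coupling with no growth (Theorem 5.1).** The commutators can be arranged into a skew-symmetric matrix. The resulting overset method inherits the exact energy estimate of its component schemes, whatever their dissipation.

### 1.2 The overset scheme

For $\ell=1,\dots,N$, let $\Phi_\ell$ be a smooth diffeomorphism from an open subset of a rectangular flat torus $\mathbb T_\ell$ onto an open set $O_\ell$ in physical space. Using a torus allows for periodic grid lines. We let $h\to0$ through values for which $h\mathbb Z^d$ defines a lattice $\Lambda_\ell$ in every $\mathbb T_\ell$. Differences in spacing between the grids are contained in the maps $\Phi_\ell$.

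We identify a point $y$ with its image $\Phi_\ell(y)$. In these coordinates $\mathcal L=\sum_jA_{\ell,j}\partial_{y_j}+B$, with $A_{\ell,j}$ symmetric.

Grid $\ell$ consists of disjoint sets $G_\ell,F_\ell\subset\Lambda_\ell$, lying in a fixed compact subset of $O_\ell$. These are the *discretisation points* and the *fringe points*. The scheme is
$$\dot u_\ell+L_\ell u_\ell=f_\ell\quad\text{on }G_\ell,\qquad u_\ell=\sum_m\chi_{\ell m}\,I_mu_m+g_\ell\quad\text{on }F_\ell. \tag{1.2}$$
Here $I_m$ interpolates from grid $m$, and the weights $\chi_{\ell m}$ select the donor grids. In computations $g_\ell=0$; we keep this term for the error analysis.

Let $\Delta_jv(y)=v(y+he_j)-v(y)$. Let $D_j$ be the standard central difference of order $2p$ in direction $j$. Its symbol is $i\sigma(\theta_j)/h$, where
$$\sigma(\theta)=\theta-a_p\theta^{2p+1}+O(\theta^{2p+3}),\qquad a_p>0.$$
Where the grids are coupled, $L_\ell$ equals, up to a bounded term,
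$$\widetilde L_\ell=\sum_jA_{\ell,j}D_j+Q_\ell,\qquad Q_\ell=h^{-1}\sum_jS_{\ell,j}(\Delta_j^*)^r\Delta_j^r. \tag{1.3}$$
The $S_{\ell,j}$ are smooth, symmetric and uniformly positive definite.

The choice $r=p$ has accuracy $2r-1$ and includes the upwind-biased schemes with Lax–Friedrichs splitting. The choice $r=p+1$ has accuracy $2p$ and is the Kreiss–Oliger dissipation.

### 1.3 Related literature

On a single grid, Kreiss [15] proved stability of schemes that are accurate of order $2r-1$ and dissipative of order $2r$. Parlett [18] showed that accuracy $2r-2$ can suffice. Our first two results say that Kreiss's condition carries over to overset grids and Parlett's does not.

Earlier stability results for overset grids are mainly of two kinds. The first uses normal modes [10, 16] and treats particular schemes on model problems, mostly in one dimension. Examples are Starius's analysis of the Lax–Wendroff scheme [21] and the studies [4, 17, 19]. Unstable modes of non-dissipative schemes, and their removal by dissipation, are discussed in [1, 2].

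The second kind uses energy estimates. Time-stable summation-by-parts couplings in one dimension are given in [20] and [8]. Kopriva, Nordström and Gassner [13] explain why the one-dimensional energy argument fails when the $A_j$ cannot be diagonalised simultaneously, and propose a penalised problem at the continuous level. Its discretisation is studied in [14].

To our knowledge, no earlier theorem gives $h$-uniform stability of (1.2) for general multidimensional systems on curvilinear grids, and the instability of Theorem 4.1 has not been proved before. The use of zero boundary values to obtain a discrete energy estimate is known; see [6].

### 1.4 Limits of the results

The bound in Theorem 3.4 is uniform in $h$ when the overlap is fixed. It gives nothing useful for an overlap of only a few cells. Physical boundaries are allowed, but the regions where grids are coupled must stay away from them. If one piece of fringe changes donor, the change must be blended by the weights $\chi_{\ell m}$.

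### 1.5 Structure of the paper

Section 2 contains the assumptions and the estimates on a single grid. Stability is proved in §3, instability in §4, and §5 treats the modified coupling.

## 2 Preliminaries

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $h$, $\delta$, $t$ and the functions involved, and $a\sim b$ if also $b\lesssim a$. Throughout, $h$ is sufficiently small.

Grid functions are extended by zero to $\Lambda_\ell$, where we use the inner product $(v,w)=h^d\sum v\cdot\bar w$ and its norm $\|\cdot\|$. The same symbols are used for $L^2(\mathbb T_\ell)$. For collections $u=(u_\ell)$ and $g=(g_\ell)$ we set
$$\|u\|^2=\sum_\ell\|1_{G_\ell}u_\ell\|^2,\qquad \|g\|_F^2=h^{-1}\sum_\ell\|1_{F_\ell}g_\ell\|^2 .$$
The second is a discrete surface norm, and we use it for a single grid too.

An operator $P$ on grid functions is *local* if its entries are uniformly bounded and vanish between points more than $Ch$ apart. By the Schur test, a local operator satisfies
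$$\|P\|\lesssim1,\qquad \|Pa-aP\|\lesssim h\|\nabla a\|_\infty \tag{2.1}$$
for scalar Lipschitz functions $a$. If $P$ has scalar entries, $a$ may be matrix-valued.

**Assumption 2.1 (Component schemes).** For each $\ell$:

(i) The operator $hL_\ell$ is local. There are time-independent weights $\omega_\ell\sim1$ and a constant $\gamma_0\ge0$ such that, with $(v,w)_\ell:=(\omega_\ell v,w)$,
$$\operatorname{Re}(L_\ell v,v)_\ell\ge-\gamma_0(v,v)_\ell\quad\text{whenever $v$ vanishes off }G_\ell .$$

(ii) There is a fixed open set $Z_\ell$, with compact closure in $\Omega\cap O_\ell$, with the following property. At each point of $G_\ell\cap Z_\ell$, the stencil of $\widetilde L_\ell$ lies in $G_\ell\cup F_\ell$, and $L_\ell=\widetilde L_\ell+R_\ell$ with $R_\ell$ local.

We extend $A_{\ell,j}$ and $S_{\ell,j}$ smoothly from $Z_\ell$ to $\mathbb T_\ell$, keeping symmetry and definiteness. Then $\widetilde L_\ell$ acts on the whole lattice $\Lambda_\ell$.

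**Assumption 2.2 (Coupling).** We have $h\lesssim\delta\lesssim1$, and:

(i) Each $\chi_{\ell m}$ is supported in a fixed compact subset $Z_{\ell m}$ of $Z_\ell\cap Z_m$, and
$$0\le\chi_{\ell m}\le1,\qquad\|\nabla\chi_{\ell m}\|_\infty\lesssim\delta^{-1},\qquad\sum_m\chi_{\ell m}=1\text{ on }F_\ell,\qquad\chi_{\ell m}=0\text{ on }\Lambda_m\setminus G_m .$$

(ii) If $x\in F_\ell$ and $\chi_{\ell m}(x)\neq0$, then $I_mv(x)$ is a linear combination, with bounded scalar coefficients, of values of $v$ at points of $G_m$ within $O(h)$ of $x$. It is exact for polynomials of degree less than $r$ in the coordinates of grid $m$.

(iii) Each point of $F_\ell$ lies within $O(h)$ of a cube of $r^d$ points of $\Lambda_\ell$, none of which is in $G_\ell$.

**Remark 2.3.** Assumption 2.1(i) says that each scheme is stable on its own, with zero fringe values. It holds for energy-stable summation-by-parts closures at physical boundaries, and it is preserved when points are removed from $G_\ell$. The term $R_\ell$ accounts for $B$, and for conservative or split forms of (1.3).

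Assumption 2.2(i) says that fringe points lie a distance of order $\delta$ inside their donors. If each connected piece of fringe has one donor, then the $\chi_{\ell m}$ take only the values $0$ and $1$ on $F_\ell$, and (1.2) is plain interpolation. Part (iii) excludes holes that are only a few points wide.

### 2.1 A priori estimates on a single grid

For $v$ on $\Lambda_\ell$ and $f$ on $\mathbb T_\ell$, define the dissipation norms
$$\|v\|_{r,h}^2=\|v\|^2+h^{-1}\sum_j\|\Delta_j^rv\|^2,\qquad \|f\|_{r,h}^2=\|f\|^2+h^{2r-1}|f|_{H^r}^2 .$$
By Parseval's identity, all mixed differences of order $r$ are controlled:
$$h^{-1}\|\Delta^\alpha v\|^2\lesssim\|v\|_{r,h}^2\qquad\text{for }|\alpha|=r. \tag{2.2}$$
Multiplication by a fixed smooth matrix function is bounded in both norms. For the discrete norm this follows from (2.1) with $P=\Delta_j^r$.

**Lemma 2.4 (Continuity, dissipativity and fringe data).** There is $c>0$ such that, for all $v,w$ on $\Lambda_\ell$,
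$$|(Q_\ell v,w)|\lesssim\|v\|_{r,h}\|w\|_{r,h},\qquad \operatorname{Re}(\widetilde L_\ell v,v)\ge c\|v\|_{r,h}^2-C\|v\|^2. \tag{2.3}$$
If $w$ vanishes off $G_\ell$ and $g$ vanishes off $F_\ell$, then
$$|(\widetilde L_\ell g,w)|\lesssim\|g\|_F\|w\|_{r,h}. \tag{2.4}$$

*Proof.* We drop the index $\ell$. We have $(Qv,w)=h^{-1}\sum_j(\Delta_j^rv,\Delta_j^r(S_jw))$, which gives the first bound. By (2.1), $\Delta_j^r(S_jv)$ differs from $S_j\Delta_j^rv$ by $O(h\|v\|)$. Hence
$$\operatorname{Re}(Qv,v)\ge ch^{-1}\sum_j\|\Delta_j^rv\|^2-C\|v\|^2.$$
Since $D_j$ is skew and $A_j$ is symmetric,
$$2\operatorname{Re}(A_jD_jv,v)=((A_jD_j-D_jA_j)v,v)=O(\|v\|^2).$$
This proves (2.3).

For (2.4), centre at each fringe point a lattice cube of bounded size that contains its stencil and the $r^d$ points of Assumption 2.2(iii). A function on this cube that vanishes at those points, and is annihilated by every $\Delta_j^r$, is zero. This is seen by extending in one coordinate direction at a time. By equivalence of norms in finite dimensions, $w$ is bounded on the cube by the differences $\Delta_j^rw$ there.

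The cubes have bounded overlap, so the norm of $w$ on their union is $\lesssim h^{1/2}\|w\|_{r,h}$. Finally, $\widetilde Lg$ is supported in this union and has norm $\lesssim h^{-1}\|g\|=h^{-1/2}\|g\|_F$. ∎

### 2.2 Reconstruction operators

We use a spline kernel satisfying the Strang–Fix conditions [23]. Define $\kappa$ by
$$\hat\kappa(\eta)=\prod_{j=1}^dP(\eta_j)\Big(\frac{2\sin(\eta_j/2)}{\eta_j}\Big)^{2r+2},$$
where $P(t)$ is a polynomial in $\sin^2(t/2)$, chosen so that $\hat\kappa(\eta)=1+O(|\eta|^r)$. Then $\kappa$ is a finite combination of shifted B-splines, so it is compactly supported and of class $C^{2r}$. For $\theta\in[-\pi,\pi]^d$ and $k\in\mathbb Z^d\setminus\{0\}$,
$$|\hat\kappa(\theta+2\pi k)|\lesssim c_k|\theta|^r,\qquad c_k:=\prod_j(1+|k_j|)^{-2r-2}. \tag{2.5}$$
The reconstruction operator on grid $\ell$ and its adjoint are
$$E_\ell v(y)=\sum_{x\in\Lambda_\ell}v(x)\,\kappa\Big(\frac{y-x}h\Big),\qquad E_\ell^*f(x)=h^{-d}\int\kappa\Big(\frac{y-x}h\Big)f(y)\,dy .$$
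Both reproduce polynomials of degree less than $r$. For $E_\ell^*$ this follows from the moments of $\kappa$, and for $E_\ell$ from (2.5) and Poisson summation.

**Lemma 2.5 (Properties of $E=E_\ell$).** For a fixed smooth matrix function $a$,
$$\|Ev\|+h\|\nabla Ev\|\lesssim\|v\|,\qquad\|Ea-aE\|\lesssim h, \tag{2.6}$$
$$\|Ev\|_{r,h}\lesssim\|v\|_{r,h},\qquad\|E^*f\|_{r,h}\lesssim\|f\|_{r,h}. \tag{2.7}$$
If $p\ge r$, then also
$$\big|\big((ED_j-\partial_jE)v,f\big)\big|\lesssim\|v\|_{r,h}\|f\|_{r,h}. \tag{2.8}$$

*Proof.* The bounds (2.6) follow from the compact support and smoothness of $\kappa$.

The Fourier coefficients of $Ev$ are $\hat\kappa(h\xi)\hat v(\xi)$, where $\hat v$ is $2\pi/h$-periodic. Write $h\xi=\theta+2\pi k$ with $\theta\in[-\pi,\pi)^d$, and note that $\sum_j|e^{i\theta_j}-1|^{2r}\sim|\theta|^{2r}$. By (2.5),
$$\sum_k|\theta+2\pi k|^{2r}|\hat\kappa(\theta+2\pi k)|^2\lesssim|\theta|^{2r},$$
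which gives the first bound in (2.7). The second follows from $\Delta_j^rE^*f=E^*\Delta_j^rf$ and $\|\Delta_j^rf\|\le h^r\|\partial_j^rf\|$.

The multiplier in (2.8) is $ih^{-1}\hat\kappa(h\xi)(\sigma(h\xi_j)-h\xi_j)$. Its modulus is
$$\lesssim h^{-1}c_k\,|\theta|^r|h\xi|^r.$$
For $k\ne0$ this follows from (2.5) and $|h\xi|\ge\pi$. For $k=0$ it follows from $|\sigma(\theta_j)-\theta_j|\lesssim|\theta|^{2p+1}\lesssim|\theta|^{2r}$, where we use $p\ge r$. Since $\sum_kc_k^2<\infty$, the Cauchy–Schwarz inequality gives (2.8). ∎

## 3 The main results

Assumptions 2.1 and 2.2 hold throughout this section, and $p\ge r$.

### 3.1 Estimates involving two grids

Fix $\zeta_{\ell m}\in C_c^\infty(Z_\ell\cap Z_m)$ equal to $1$ near $Z_{\ell m}$. Let $J_{\ell m}$ multiply a function on $\mathbb T_m$ by $\zeta_{\ell m}$ and express the result in the coordinates of $\mathbb T_\ell$. Both $J_{\ell m}$ and its adjoint are bounded on $L^2$, $H^1$ and $H^r$. The *transfer operator* from $\Lambda_m$ to $\Lambda_\ell$ is
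$$\Pi_{\ell m}=E_\ell^*J_{\ell m}E_m .$$
It appears only in the analysis. It is local, and by (2.7) both $\Pi_{\ell m}$ and $\Pi_{\ell m}^*$ are bounded in $\|\cdot\|_{r,h}$.

**Lemma 3.1 (The commutator between two grids).** For all $v$ on $\Lambda_m$ and $w$ on $\Lambda_\ell$,
$$\big|\big((\Pi_{\ell m}\widetilde L_m-\widetilde L_\ell\Pi_{\ell m})v,w\big)\big|\lesssim\|v\|_{r,h}\|w\|_{r,h}.$$

*Proof.* Write $\Pi=\Pi_{\ell m}$ and $J=J_{\ell m}$. The terms $(Q_mv,\Pi^*w)$ and $(Q_\ell\Pi v,w)$ are each bounded by (2.3).

For the remaining terms, put $L_\ell^0=\sum_jA_{\ell,j}D_j$ and $\mathcal L_\ell^0=\sum_jA_{\ell,j}\partial_j$. Then
$$\begin{aligned}\Pi L^0_m-L^0_\ell\Pi={}&E_\ell^*J\,(E_mL_m^0-\mathcal L_m^0E_m)+E_\ell^*\,(J\mathcal L_m^0-\mathcal L_\ell^0J)\,E_m\\&+(E_\ell^*\mathcal L_\ell^0-L_\ell^0E_\ell^*)\,JE_m .\end{aligned}$$
On the support of $\zeta_{\ell m}$, the operators $\mathcal L_m^0$ and $\mathcal L_\ell^0$ are the same differential operator. The middle bracket therefore involves only derivatives of $\zeta_{\ell m}$, and is bounded on $L^2$.

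The first bracket is a sum of terms
$$EAD_j-A\partial_jE=(EA-AE)D_j+A(ED_j-\partial_jE).$$
The first summand has norm $\lesssim1$ by (2.6). The second is estimated by (2.8) with $f=AJ^*E_\ell w$.

The last bracket acts on $f=JE_mv$, and is a sum of terms
$$(E^*A-AE^*)\partial_jf+A(E^*\partial_j-D_jE^*)f .$$
By (2.6), the first summand has norm $\lesssim h\|\nabla f\|\lesssim\|v\|$. The inner product of the second with $w$ equals $(f,(ED_j-\partial_jE)Aw)$, to which (2.8) applies. ∎

**Lemma 3.2 (Error at the fringe).** Let $F_{\ell m}=\{x\in F_\ell:\chi_{\ell m}(x)\ne0\}$. For all $v$ on $\Lambda_m$,
$$h^{d-1}\sum_{x\in F_{\ell m}}|I_mv(x)-\Pi_{\ell m}v(x)|^2\lesssim\|v\|_{r,h}^2 .$$

*Proof.* Fix $x\in F_{\ell m}$. The functional $\lambda(v)=I_mv(x)-\Pi_{\ell m}v(x)$ has bounded coefficients. It depends only on the values of $v$ in a cube $K_x\subset\Lambda_m$ with a bounded number of points, at least $r+1$ per side.

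Let $q$ be the least-squares fit to $v$ on $K_x$ by polynomials of degree less than $r$. By equivalence of norms, $v-q$ is bounded on $K_x$ by the differences $\Delta^\alpha v$ with $|\alpha|=r$. Also, the coefficients of $q$ in the variable $(y-x)/h$ are $\lesssim\max_{K_x}|v|$.

We have $I_mq(x)=q(x)$. Near $x$ we also have $E_mq=q$ and $\zeta_{\ell m}=1$. Within $O(h)$ of $x$, the change of coordinates differs from an affine map by $O(h^2)$. So, in the coordinates of grid $\ell$, $q$ is within $O(h\max_{K_x}|v|)$ of a polynomial of degree less than $r$ with the same value at $x$. Since $E_\ell^*$ reproduces that polynomial,
$$|\lambda(v)|\lesssim\sum_{|\alpha|=r}\max_{K_x}|\Delta^\alpha v|+h\max_{K_x}|v| .$$
The cubes $K_x$ have bounded overlap. Squaring, summing and using (2.2) gives the result. ∎

### 3.2 The localised equations

Put $\psi_\ell=\sum_m\chi_{\ell m}$. Given $u$, define
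$$v_\ell=(1-\psi_\ell)u_\ell,\qquad v_{\ell m}=\chi_{\ell m}u_m,\qquad w_\ell=1_{G_\ell}\Big(\psi_\ell u_\ell-\sum_m\Pi_{\ell m}v_{\ell m}\Big). \tag{3.1}$$
By Assumption 2.2(i), $v_\ell$ and $w_\ell$ vanish off $G_\ell$, and $v_{\ell m}$ vanishes off $G_m$. All three are bounded linear functions of the values of $u$ at the discretisation points. The function $w_\ell$ measures the disagreement between grid $\ell$ and its donors.

**Lemma 3.3 (Local energy estimates).** Let $u$ solve (1.2), and set
$$\mathcal D^2=\delta^{-1}\|u\|^2+\delta\|f\|^2+\|g\|_F^2.$$
Then, with $c$ as in (2.3) and a constant $C_1\lesssim1$,
$$\frac d{dt}(v_\ell,v_\ell)_\ell\le C\mathcal D^2, \tag{3.2}$$
$$\frac d{dt}\|v_{\ell m}\|^2+2c\|v_{\ell m}\|_{r,h}^2\le C\mathcal D^2, \tag{3.3}$$
$$\frac d{dt}\|w_\ell\|^2\le C_1\sum_m\|v_{\ell m}\|_{r,h}^2+C\mathcal D^2. \tag{3.4}$$

*Proof.* Including its fringe values, $u_\ell$ has norm $\lesssim\|u\|+h^{1/2}\|g\|_F\lesssim\delta^{1/2}\mathcal D$. Below, $\rho$ denotes any grid function with $\|\rho\|\lesssim\delta^{-1/2}\mathcal D$. The inner product of such a function with any of the functions (3.1) is $O(\mathcal D^2)$.

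The functions $f_\ell$ and $R_\ell u_\ell$ are of this type. By (2.1), so is the result of applying to $u_\ell$ the commutator of $L_\ell$ or $\widetilde L_\ell$ with one of the cutoffs.

Multiplying (1.2) by $1-\psi_\ell$ gives $\dot v_\ell+L_\ell v_\ell=\rho$ on $G_\ell$. Assumption 2.1(i) then gives (3.2).

Next, $\chi_{\ell m}$ is supported in $Z_m$ and vanishes on $\Lambda_m\setminus G_m$. Therefore
$$\dot v_{\ell m}+\widetilde L_mv_{\ell m}=\rho\quad\text{on all of }\Lambda_m, \tag{3.5}$$
and (3.3) follows from (2.3).

For (3.4), let $z=\psi_\ell u_\ell-\sum_m\Pi_{\ell m}v_{\ell m}$ on $\Lambda_\ell$, so that $w_\ell=1_{G_\ell}z$. On $G_\ell$ we have $\frac d{dt}(\psi_\ell u_\ell)+\widetilde L_\ell(\psi_\ell u_\ell)=\rho$. Combining this with (3.5), we obtain
$$\dot w_\ell+\widetilde L_\ell z=\sum_m(\Pi_{\ell m}\widetilde L_m-\widetilde L_\ell\Pi_{\ell m})v_{\ell m}+\rho\quad\text{on }G_\ell. \tag{3.6}$$
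Moreover,
$$\widetilde L_\ell z=\widetilde L_\ell w_\ell+\widetilde L_\ell(1_{F_\ell}z)\quad\text{on }G_\ell.$$
At points of $Z_\ell$ this is the stencil condition in Assumption 2.1(ii). At the other points of $G_\ell$, $z$ vanishes on the whole stencil.

We now estimate $z$ on the fringe. For $x\in F_\ell$,
$$z(x)=g_\ell(x)+\sum_m\big(\chi_{\ell m}(x)I_mu_m(x)-\Pi_{\ell m}v_{\ell m}(x)\big).$$
Let $M_m(x)$ be the maximum of $|u_m|$ over the points of $G_m$ within $O(h)$ of $x$. There are two cases.

- If $\chi_{\ell m}(x)=0$, the $m$th summand is $O(h\delta^{-1}M_m(x))$.
- Otherwise it equals $(I_m-\Pi_{\ell m})v_{\ell m}(x)+O(h\delta^{-1}M_m(x))$.

The $O$-terms contribute $\lesssim h\delta^{-2}\|u\|^2\lesssim\mathcal D^2$ to $\|z\|_F^2$. Lemma 3.2 therefore gives
$$\|z\|_F\lesssim\sum_m\|v_{\ell m}\|_{r,h}+\mathcal D. \tag{3.7}$$

Take the inner product of (3.6) with $w_\ell$. Using (2.3), (2.4), (3.7) and Lemma 3.1, we find
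$$\frac12\frac d{dt}\|w_\ell\|^2+c\|w_\ell\|_{r,h}^2\le C\|w_\ell\|_{r,h}\Big(\sum_m\|v_{\ell m}\|_{r,h}+\mathcal D\Big)+C\mathcal D^2 .$$
Young's inequality gives (3.4). ∎

### 3.3 Bounds on the field of values and the solution

When $f=g=0$, eliminating the fringe values turns (1.2) into a system $\dot u+\mathcal A_hu=0$ at the discretisation points.

**Theorem 3.4 (Stability).** Let Assumptions 2.1 and 2.2 hold, and let $p\ge r$. There is a time-independent inner product $\langle\cdot,\cdot\rangle_*$, with $\|u\|_*\sim\|u\|$, such that
$$\operatorname{Re}\langle\mathcal A_hu,u\rangle_*\ge-C\delta^{-1}\|u\|_*^2\qquad\text{for all }u. \tag{3.8}$$
Furthermore, every solution of (1.2) satisfies
$$\|u(t)\|^2\le Ce^{Ct/\delta}\Big(\|u(0)\|^2+\int_0^t\big(\delta\|f\|^2+\|g\|_F^2\big)\,dt'\Big). \tag{3.9}$$
The constant $C$ is independent of $h$, $\delta$ and $t$.

*Proof.* With $c$ and $C_1\ge1$ as in Lemma 3.3, define
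$$\|u\|_*^2=\sum_\ell(v_\ell,v_\ell)_\ell+\sum_\ell\|w_\ell\|^2+\frac{C_1}{2c}\sum_{\ell,m}\|v_{\ell m}\|^2 .$$
This is a quadratic form in $u$, and $\|u\|_*\lesssim\|u\|$. The reverse inequality follows from
$$u_\ell=v_\ell+w_\ell+\sum_m\Pi_{\ell m}v_{\ell m}\quad\text{on }G_\ell.$$
When we add (3.2)–(3.4) with the same weights, the dissipation in (3.3) cancels the first term on the right of (3.4). Thus $\frac d{dt}\|u\|_*^2\lesssim\mathcal D^2$. Taking $f=g=0$ with arbitrary initial data gives (3.8), and Gronwall's inequality gives (3.9). ∎

In the following corollaries the hypotheses of Theorem 3.4 hold with $\delta\sim1$, and constants may depend on the final time $T$.

**Corollary 3.5 (Convergence).** Suppose that $\#F_\ell\lesssim h^{1-d}$, and that the $I_m$ are exact for polynomials of degree less than $2r-1$. Let $U$ be a smooth solution of (1.1), and let $\tau_\ell=L_\ell U-\mathcal LU$ on $G_\ell$. Let $u$ solve (1.2) with $g=0$, and with $f$ and $u(0)$ obtained by sampling. Then
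$$\max_{t\le T}\|u(t)-U(t)\|\lesssim h^{2r-1}+\max_{t\le T}\|\tau(t)\| .$$

*Proof.* The error solves (1.2) with source $-\tau$ and fringe data $\sum_m\chi_{\ell m}(I_mU-U)$. The latter has norm $O(h^{2r-1})$ in $\|\cdot\|_F$. Apply (3.9). ∎

The next result uses the Crouzeix–Palencia theorem [7]: for a matrix $X$ on a Hilbert space and a polynomial $q$, the norm $\|q(X)\|$ is at most $1+\sqrt2$ times the maximum of $|q|$ on the field of values of $X$. Its application to Runge–Kutta methods is due to Tadmor [24].

**Corollary 3.6 (Time stepping).** Let $\mathcal A_h$ be independent of $t$. Consider a Runge–Kutta method whose stability polynomial $\mathcal R$ satisfies $|\mathcal R|\le1$ on a half-disc $\{\operatorname{Re}z\le0,\ |z|\le\varrho\}$, such as the classical methods of orders three and four. There is $c_0>0$ such that
$$\|\mathcal R(-\Delta t\,\mathcal A_h)^n\|\le Ce^{Cn\Delta t}\qquad\text{for all $n$, whenever }\Delta t\le c_0h .$$

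*Proof.* We have $\|\mathcal A_h\|_*\lesssim h^{-1}$. By (3.8), for small $c_0$ the field of values of $-\Delta t\mathcal A_h$ in $\langle\cdot,\cdot\rangle_*$ lies within $C\Delta t$ of the half-disc. On it, $|\mathcal R|\le1+C'\Delta t$. Apply the Crouzeix–Palencia theorem to $\mathcal R^n$. ∎

Nonlinear problems can be treated by a continuation argument in the spirit of Strang [22].

**Corollary 3.7 (Quasilinear systems).** Let $\Omega$ be a torus, and let $U$ be a smooth solution on $[0,T]$ of $\partial_tU+\sum_jA_j(U)\partial_{x_j}U=0$, with the $A_j$ smooth and symmetric. At every discretisation point use (1.3) with coefficients evaluated at $u_\ell$, and suppose $G_\ell\subset Z_\ell$. Let the fringe, interpolation and initial data be as in Corollary 3.5. If $2r-2>d/2$, then for small $h$ the discrete solution exists on $[0,T]$, and
$$\max_{t\le T}\|u(t)-U(t)\|\lesssim h^{2r-1}.$$

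*Proof.* The error $e=u-U$ solves the linear scheme with coefficients $A_j(U)$, which satisfies Assumption 2.1(i) by (2.3). The fringe data are $O(h^{2r-1})$, and the source is
$$O(h^{2r-1})-\sum_j\big(A_{\ell,j}(u_\ell)-A_{\ell,j}(U)\big)D_ju_\ell.$$
As long as $|e|\le h$ at all grid points, $|D_ju_\ell|\lesssim1$, so the source has norm $\lesssim h^{2r-1}+\|e\|$. Then (3.9) and Gronwall's inequality give $\|e\|\lesssim h^{2r-1}$. Hence $\max|e|\lesssim h^{2r-1-d/2}=o(h)$, including at the fringe. The condition $|e|\le h$ therefore persists up to time $T$. ∎

## 4 Instability when $p<r$

Let $\Omega=(\mathbb R/8\mathbb Z)\times(\mathbb R/\mathbb Z)$, with coordinates $(x,y)$. We consider the wave equation in the form
$$\partial_tu+A_1\partial_xu+A_2\partial_yu=0,\qquad A_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad A_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Let $1/h$ be an even integer, and take the following Cartesian grids.

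- Grid 1 has spacings $(h,h)$, and $G_1$ consists of its points with $-3<x<1$.
- Grid 2 has spacings $(h,2h)$, and $G_2$ consists of its points with $0<x<6$.

Each grid has $r$ layers of fringe points at each end. Both use (1.3), with $S_{\ell,j}=\alpha I$ for a fixed $\alpha>0$. The points of $F_2$ belong to grid 1, and their values are copied from it. The values on $F_1$ are obtained from grid 2 by any admissible interpolation. Assumptions 2.1 and 2.2 hold with $\delta\sim1$.

**Theorem 4.1 (The condition $p\ge r$ is necessary).** If $r>p\ge1$, then in this example, for every $T>0$,
$$\sup_{0\le t\le T}\|e^{-t\mathcal A_h}\|\to\infty\quad\text{as }h\to0.$$

The proof sends a narrow beam on grid 1 along the edge of grid 2. The two grids have slightly different wave speeds. Grid 2 responds by radiating a wave at a small angle, and this wave carries much more energy than the beam.

*Proof.* Suppose that the supremum is at most $M$ along a sequence $h\to0$. Then $\|e^{-t\mathcal A_h}\|\le M^{1+t/T}$ for all $t$. With $\gamma=1+T^{-1}\log M$, the Laplace transform gives
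$$\|u\|\le M\|(s+\mathcal A_h)u\|\qquad\text{whenever }\operatorname{Re}s=\gamma. \tag{4.1}$$
We construct a function that violates (4.1).

*Step 1: the frequencies.* Choose $\xi\in2\pi\mathbb N$ so that $\theta:=h\xi$ satisfies $\theta^{2p+2}\sim h$. Then $\xi\sim\theta^{-2p-1}$. On functions proportional to $e^{i\xi y}$, the $y$-differences on grid $m$ act as $i\eta_mA_2+\nu_m$, where
$$\eta_m=\frac{\sigma(m\theta)}{mh},\qquad\nu_m=\frac\alpha h\Big(2\sin\frac{m\theta}2\Big)^{2r},\qquad m=1,2.$$
Since $r\ge p+1$ and $a_p>0$,
$$0\le\nu_m\lesssim1,\qquad\eta_1-\eta_2\sim\theta^{-1},\qquad\eta_1\sim\eta_2\sim\theta^{-2p-1}.$$
We take $s=\gamma-i\eta_1$.

*Step 2: the beam on grid 1.* Let $\beta\in C_c^\infty(-1,1)$ equal $1$ near $0$. Put
$$\varepsilon=\xi^{-1/2}\sim\theta^{p+1/2},\qquad b(x)=\beta(x/\varepsilon),\qquad\mu=\gamma+\nu_1-2i\eta_1,$$
$$u_1=e^{i\xi y}\big(b,\,-b'/\mu\big)^{\mathsf T}.$$
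Applying $s+\nu_1+i\eta_1A_2+A_1\partial_x$ to $u_1$ gives
$$e^{i\xi y}\big((\gamma+\nu_1)b-b''/\mu,\ 0\big)^{\mathsf T},$$
which is bounded. Replacing $A_1\partial_x$ by the $x$-part of (1.3) adds $O(h^{-1}(h/\varepsilon)^{2p+1})$. This is also bounded, because $h/\varepsilon\lesssim\theta^2$. All these terms are supported in $|x|\lesssim\varepsilon$, so
$$\|(s+\widetilde L_1)u_1\|\lesssim\varepsilon^{1/2}\sim\theta^{p/2+1/4}. \tag{4.2}$$
On the part of $F_2$ near $x=0$ we have $u_1=e^{i\xi y}(1,0)^{\mathsf T}$.

*Step 3: the radiated wave on grid 2.* Put
$$\mu_\pm=s+\nu_2\pm i\eta_2=\gamma+\nu_2-i(\eta_1\mp\eta_2).$$
Let $\lambda=(\mu_+\mu_-)^{1/2}$ with $\operatorname{Re}\lambda>0$. The function
$$V=e^{i\xi y-\lambda x}\big(1,\,\lambda/\mu_-\big)^{\mathsf T}$$
is annihilated by $s+\nu_2+i\eta_2A_2+A_1\partial_x$. By Step 1, $\arg\mu_++\pi/2\sim\theta$ and $0<\arg\mu_-+\pi/2\lesssim\theta$. It follows that
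$$|\lambda|\sim\theta^{-p-1},\qquad\operatorname{Re}\lambda\sim\theta^{-p},\qquad|\lambda/\mu_-|\sim\theta^p,\qquad h|\lambda|\sim\theta^{p+1}.$$
Consequently $\|1_{G_2}V\|\sim\theta^{p/2}$, and on $G_2$,
$$|(s+\widetilde L_2)V|\lesssim h^{-1}(h|\lambda|)^{2p+1}|V|\lesssim\theta^2|V|. \tag{4.3}$$

*Step 4: matching the fringe values.* Let $g=u_1-V$ on the part of $F_2$ near $x=0$, and let $g=0$ elsewhere. By Step 3, $\|g\|_F\lesssim\theta^p$.

For the present constant coefficients, $\operatorname{Re}((s+\widetilde L_2)w,w)\gtrsim\|w\|_{r,h}^2$. So there is a unique $w$, vanishing off $G_2$, with $(s+\widetilde L_2)(w+g)=0$ on $G_2$. By (2.4), which does not require $p\ge r$, we have $\|w\|_{r,h}\lesssim\|g\|_F$. Hence $\|w+g\|\lesssim\theta^p$.

Let $\varphi(x)$ be smooth, equal to $1$ for $x\le1/4$ and to $0$ for $x\ge1/2$. On $G_2\cup F_2$ put
$$u_2=\varphi\,(V+w+g).$$
Then $u_2=u_1$ on the part of $F_2$ near $x=0$. Both $u_1$ and $u_2$ vanish near all the other fringe points. Thus $u=(u_1,u_2)$ satisfies the interpolation conditions exactly.

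The commutator of $\widetilde L_2$ with $\varphi$ is bounded, and $V$ is exponentially small on its support. With (4.2) and (4.3), this gives
$$\|(s+\mathcal A_h)u\|\lesssim\theta^{p/2+1/4}+\theta^{p/2+2}+\theta^p\lesssim\theta^{p/2+1/4}.$$
On the other hand, $\|u\|\ge c\theta^{p/2}-C\theta^p\gtrsim\theta^{p/2}$. Since $\theta\to0$, this contradicts (4.1). ∎

Theorem 4.1 rules out stability uniform in $h$. It does not assert that these schemes fail to converge for smooth data.

## 5 A coupling with no energy growth

Theorem 3.4 requires dissipation and allows growth in time. Both restrictions disappear if the commutators are made part of the scheme.

In this section we assume only Assumption 2.1(i), with $\omega_\ell=|\det\Phi_\ell'|$ on a fixed open set $Z_\ell$ with compact closure in $\Omega\cap O_\ell$. Let $\varphi_\ell$ be fixed smooth functions on $\overline\Omega$, supported in $O_\ell$ and vanishing on $F_\ell$, with $\sum_\ell\varphi_\ell^2=1$. For $\ell\neq m$, suppose that $\operatorname{supp}\varphi_\ell\cap\operatorname{supp}\varphi_m$ is a compact subset of $Z_\ell\cap Z_m$, and that every point of $\Lambda_\ell$ in a fixed neighbourhood of it belongs to $G_\ell$.

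Define the symmetric matrices
$$C_{\ell m}=\sum_jA_j\big(\varphi_m\partial_{x_j}\varphi_\ell-\varphi_\ell\partial_{x_j}\varphi_m\big)=-C_{m\ell}.$$
Antisymmetric coefficients of this form also occur in the finite volume particle method [11] and in Kato's adiabatic transport [12].

Since $\sum_m\varphi_m\nabla\varphi_m=0$, we have $\sum_mC_{\ell m}\varphi_m=\sum_jA_j\partial_{x_j}\varphi_\ell$. Hence, if $U$ solves (1.1),
$$(\partial_t+\mathcal L)(\varphi_\ell U)=\varphi_\ell f+\sum_mC_{\ell m}\varphi_mU. \tag{5.1}$$
Choose an integer $q\ge1$, and construct $E_\ell$ as in §2.2 with $r$ replaced by $q$. We approximate $\varphi_\ell U$ by the grid function $v_\ell$ that vanishes off $G_\ell$ and satisfies
$$(\dot v_\ell+L_\ell v_\ell,w)_\ell=(\varphi_\ell f,w)_\ell+\sum_m\int_\Omega C_{\ell m}E_mv_m\cdot\overline{E_\ell w}\,dx \tag{5.2}$$
for all $w$ vanishing off $G_\ell$. The coupling in (5.2) is explicit, has a stencil of bounded width, and has norm $O(1)$.

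**Theorem 5.1 (Exact energy estimate).** Let $\|v\|_\omega^2=\sum_\ell(v_\ell,v_\ell)_\ell$. Every solution of (5.2) satisfies
$$\|v(t)\|_\omega\le e^{\gamma_0t}\|v(0)\|_\omega+\int_0^te^{\gamma_0(t-t')}\|(\varphi_\ell f)_\ell\|_\omega\,dt' . \tag{5.3}$$
In particular, there is no growth if $\gamma_0=0$ and $f=0$. If the component schemes conserve energy, so does (5.2).

Moreover, let $U$ be a smooth solution of (1.1), let $v_\ell(0)=\varphi_\ell U(0)$, and put $\tau_\ell=(L_\ell-\mathcal L)(\varphi_\ell U)$ on $G_\ell$. Then $e_\ell=v_\ell-\varphi_\ell U$ satisfies
$$\|e(t)\|_\omega\le\int_0^te^{\gamma_0(t-t')}\big(\|\tau\|_\omega+Ch^q\|U(t')\|_{C^q}\big)\,dt'. \tag{5.4}$$

*Proof.* Take $w=v_\ell$ in (5.2) and sum over $\ell$. Since $C_{\ell m}$ is symmetric and $C_{\ell m}=-C_{m\ell}$, the real parts of the $(\ell,m)$ and $(m,\ell)$ integrals cancel. Therefore
$$\frac12\frac d{dt}\|v\|_\omega^2+\sum_\ell\operatorname{Re}(L_\ell v_\ell,v_\ell)_\ell=\sum_\ell\operatorname{Re}(\varphi_\ell f,v_\ell)_\ell .$$
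This gives (5.3) and the statement on conservation.

At a point of $G_\ell$, the $m$th coupling term is
$$\omega_\ell^{-1}E_\ell^*\big(|\det\Phi_\ell'|\,C_{\ell m}E_mv_m\big).$$
Both $E_m$ and $E_\ell^*$ reproduce polynomials of degree less than $q$. For $v_m=\varphi_mU$, this term therefore equals $C_{\ell m}\varphi_mU+O(h^q\|U\|_{C^q})$. By (5.1), $e$ solves (5.2) with source $-\tau+O(h^q\|U\|_{C^q})$ in place of $\varphi_\ell f$. The same energy identity gives (5.4). ∎

The estimate (5.3) remains valid if the integrals in (5.2) are replaced by any quadrature rule that is the same for $(\ell,m)$ and $(m,\ell)$.

## References

1. D. Appelö, J. W. Banks, W. D. Henshaw and D. W. Schwendeman, Numerical methods for solid mechanics on overlapping grids: linear elasticity, *J. Comput. Phys.* 231 (2012).
2. J. W. Banks and W. D. Henshaw, Upwind schemes for the wave equation in second-order form, *J. Comput. Phys.* 231 (2012).
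3. J. A. Benek, J. L. Steger and F. C. Dougherty, A flexible grid embedding technique with application to the Euler equations, AIAA Paper 83-1944 (1983).
4. M. J. Berger, Stability of interfaces with mesh refinement, *Math. Comp.* 45 (1985).
5. G. Chesshire and W. D. Henshaw, Composite overlapping meshes for the solution of partial differential equations, *J. Comput. Phys.* 90 (1990).
6. J.-F. Coulombel and A. Gloria, Semigroup stability of finite difference schemes for multidimensional hyperbolic initial-boundary value problems, *Math. Comp.* 80 (2011).
7. M. Crouzeix and C. Palencia, The numerical range is a $(1+\sqrt2)$-spectral set, *SIAM J. Matrix Anal. Appl.* 38 (2017).
8. J. Glaubitz, J. Lampert, A. R. Winters and J. Nordström, Towards provable energy-stable overset grid methods using sub-cell summation-by-parts operators, preprint (2025).
9. I. G. Graham, E. A. Spence and J. Zou, Domain decomposition with local impedance conditions for the Helmholtz equation with absorption, *SIAM J. Numer. Anal.* 58 (2020).
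10. B. Gustafsson, H.-O. Kreiss and A. Sundström, Stability theory of difference approximations for mixed initial boundary value problems II, *Math. Comp.* 26 (1972).
11. D. Hietel, K. Steiner and J. Struckmeier, A finite-volume particle method for compressible flows, *Math. Models Methods Appl. Sci.* 10 (2000).
12. T. Kato, On the adiabatic theorem of quantum mechanics, *J. Phys. Soc. Japan* 5 (1950).
13. D. A. Kopriva, J. Nordström and G. J. Gassner, On the theoretical foundation of overset grid methods for hyperbolic problems: well-posedness and conservation, *J. Comput. Phys.* 448 (2022).
14. D. A. Kopriva, A. R. Winters and J. Nordström, Energy bounds for discontinuous Galerkin spectral element approximations of well-posed overset grid problems for hyperbolic systems, *J. Comput. Phys.* 520 (2025).
15. H.-O. Kreiss, On difference approximations of the dissipative type for hyperbolic differential equations, *Comm. Pure Appl. Math.* 17 (1964).
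16. D. Michelson, Stability theory of difference approximations for multidimensional initial-boundary value problems, *Math. Comp.* 40 (1983).
17. F. Olsson and N. A. Petersson, Stability of interpolation on overlapping grids, *Comput. Fluids* 25 (1996).
18. B. Parlett, Accuracy and dissipation in difference schemes, *Comm. Pure Appl. Math.* 19 (1966).
19. E. Pärt-Enander and B. Sjögreen, Conservative and non-conservative interpolation between overlapping grids for finite volume solutions of hyperbolic problems, *Comput. Fluids* 23 (1994).
20. N. Sharan, C. Pantano and D. J. Bodony, Time-stable overset grid method for hyperbolic problems using summation-by-parts operators, *J. Comput. Phys.* 361 (2018).
21. G. Starius, On composite mesh difference methods for hyperbolic differential equations, *Numer. Math.* 35 (1980).
22. G. Strang, Accurate partial difference methods II: non-linear problems, *Numer. Math.* 6 (1964).
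23. G. Strang and G. Fix, A Fourier analysis of the finite element variational method, in *Constructive Aspects of Functional Analysis*, Cremonese, Rome (1973).
24. E. Tadmor, On the stability of Runge–Kutta methods for arbitrarily large systems of ODEs, *Comm. Pure Appl. Math.* 78 (2025).
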